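# LUTTINGER LIQUID PARAMETERS OF THE HUBBARD CHAIN FROM THE GROUND STATE ENERGY ALONE

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Away from half filling the repulsive Hubbard chain is a Luttinger liquid. Its low-energy behaviour is governed by a charge velocity $u_\rho$, a spin velocity $u_\sigma$ and an exponent $K_\rho$. The exact solution [Lieb and Wu, 1968] gives access to these three numbers at any interaction strength, in two ways.

Schulz [1990, 1993] extracted the ratio $u_\rho/K_\rho$ from the ground state energy, and took the two velocities from two separate families of excited states [Coll, 1974]. The second route expresses the exponents through the dressed charge, which obeys an additional integral equation [Woynarovich, 1989, Frahm and Korepin, 1990, Kawakami and Yang, 1990]. It extends to a magnetic field [Frahm and Korepin, 1991] and is the basis of current work [Essler et al., 2005, Luo et al., 2023]. Both routes use more information than the ground state energy.

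In the continuum, Galilean invariance fixes the product $u_\rho K_\rho$, so that thermodynamics determines the charge sector [Haldane, 1981]. Thermodynamic expressions for several Drude weights of integrable continuum gases have recently been worked out [Liu et al., 2026, Yin et al., 2026]. A lattice destroys this symmetry.

Here we show that the Hubbard chain has an exact substitute for it. When the hopping is varied, every Bethe rapidity moves at a rate proportional to its own dressed velocity. Section 2 recalls the integral equations, and section 3 derives this law. Section 4 gives the main result: *$K_\rho$, $u_\rho$ and $u_\sigma$ are explicit functionals of the zero-field ground state energy*, for every $U>0$ and every density $0<n<1$. We also prove that $K_\rho$ decreases strictly with $U$, as Schulz's numerical curves indicate.

Section 5 contains two extensions. The first is a recursion for all nonlinear Drude weights at any coupling. These have so far been obtained numerically and to first order in $1/U$ [Iwasaki and Katsura, 2026]. The second determines the Drude matrix, both velocities and the dressed charge matrix in a magnetic field from the equation of state.

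We take as given the Lieb–Wu equations in the thermodynamic limit and the standard identification of their solutions with the Luttinger liquid parameters. No further approximation is made.

## 2 The exact solution

### 2.1 Integral equations

The Hamiltonian is

$$H=-t\sum_{i,s}(c^\dagger_{i,s}c_{i+1,s}+\text{h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}. \tag{2.1}$$

Throughout, **$U$ is held fixed and $t$ is a variable**. We measure rapidities in units of energy, so that the scattering kernels contain no $t$.

Let $z$ run over the charge sea $-Q\le k\le Q$ and the spin sea $-B\le\lambda\le B$. The rapidity, bare momentum and bare energy are

$$(x,p_0,e_0)=(t\sin k,\;k,\;-2t\cos k)\quad\text{and}\quad(x,p_0,e_0)=(\lambda,0,0), \tag{2.2}$$

respectively. The kernel $T$ depends on the difference of two rapidities. Its components are $T_{cc}=0$, $T_{cs}=T_{sc}=a_1$ and $T_{ss}=-a_2$, where

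$$a_j(x)=\frac1\pi\frac{jU/4}{x^2+(jU/4)^2}.$$

In zero field $B=\infty$ and the spin sea can be eliminated. Only the charge sea then remains, and $T$ is replaced by

$$R(x)=\int\frac{d\omega}{2\pi}\frac{e^{i\omega x}}{1+e^{U|\omega|/2}}. \tag{2.3}$$

Formulas written with $T$ apply to both cases.

A prime on a function of $z$ denotes $d/dz$, and the subscript 1 marks evaluation at an integration variable $z_1$. Functions and densities are dressed according to

$$\hat f=f+\int T(x-x_1)\hat f_1x_1'\,dz_1,\qquad \tilde g=g+x'\int T(x-x_1)\tilde g_1\,dz_1. \tag{2.4}$$

These operations are transposes of each other:

$$\langle f,g\rangle\equiv\int f\tilde g\,dz=\int\hat f g\,dz .$$

Differentiating (2.4) with respect to an upper or lower end $z_\pm$ of a sea gives the endpoint rule

$$\frac{\partial\langle f,g\rangle}{\partial z_\pm}=\pm\hat f(z_\pm)\,\tilde g(z_\pm). \tag{2.5}$$

The root density $\rho$, the dressed velocity $v$ and the energy per site $e$ are given by

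$$2\pi\rho=\widetilde{p_0'},\qquad 2\pi\rho\,v=\widetilde{e_0'},\qquad e=\int e_0\rho\,dz. \tag{2.6}$$

The dressed energy $\varepsilon$ is the dressed function of $e_0-\sum_i\mu_iq^i$, and the dressed charges are $\xi^i=\hat q^i$. On the two seas $q^\uparrow=(1,-1)$ and $q^\downarrow=(0,1)$. In zero field there is a single charge $q=1$. Since $\varepsilon$ vanishes at the Fermi points, an integration by parts gives $\varepsilon'=2\pi\rho v$.

### 2.2 Zero field

The $k$-integral of $x'$ times a function of $x$ reduces to an $x$-integral over $[-b,b]$, where

$$b=t\sin Q .$$

This remains true for $Q>\pi/2$. The dressed charge therefore satisfies

$$\xi(x)=1+\int_{-b}^bR(x-x_1)\xi(x_1)\,dx_1, \tag{2.7}$$

and $Z=\xi(b)$ depends on $b/U$ only.

Write $\partial_n$ for the derivative with respect to density. The known results that we need are [Frahm and Korepin, 1990, Schulz, 1993, Essler et al., 2005]

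$$K_\rho=\frac{Z^2}2,\qquad u_\rho=v(Q),\qquad \partial_n^2e=\frac{\pi u_\rho}{Z^2},\qquad D=\frac{Z^2u_\rho}{\pi}, \tag{2.8}$$

$$u_\sigma=\frac{\int_{-Q}^Q\sinh(\nu x)\,\varepsilon'\,dk}{2\pi\int_{-Q}^Q\cosh(\nu x)\,\rho\,dk},\qquad\nu=\frac{2\pi}U. \tag{2.9}$$

Here $D$ is the Drude weight, normalized so that the dc peak of the conductivity is $\pi D\delta(\omega)$. Equation (2.9) is the velocity in the spin sea at $\lambda\to\infty$.

**Solvability.** The kernel $R$ is the convolution of $a_1$ with $1/(U\cosh\nu x)$. Hence it is positive, decreases with $|x|$, and has integral $1/2$. The substitution $\tilde g=g+x'w(x)$ turns (2.4) into

$$w(x)=\int_{-Q}^QR(x-x_1)g_1\,dk_1+\int_{-b}^bR(x-x_1)w(x_1)\,dx_1, \tag{2.10}$$

and similarly for $\hat f$. Iteration converges geometrically. The solutions are thus unique and analytic in $t$ and in the endpoints, including at $t=0$. In particular $1\le\xi\le2$.

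**Positivity.** We need $\rho>0$ (see also [Lieb and Wu, 2003]) and $u_\rho>0$. The corresponding sources are $g=1$ and $g=2x$. Both kernels $R(x-x_1)\pm R(x+x_1)$ are nonnegative for $x,x_1>0$, so $w\ge0$ for $x>0$. This proves $\tilde g>0$ for $0<k\le\pi/2$.

If $Q>\pi/2$, put $h(x)=\tilde g/|x'|$ for $\pi/2<|k|\le\pi$. Write the integral over the sea as a full period minus the unoccupied interval. One obtains

$$h(x)=h_0(x)+\int_{-b}^bR(x-x_1)h(x_1)\,dx_1,$$

where $h_0$ is the solution at half filling. For the two sources,

$$\begin{aligned}
h_0&=\int_0^\infty J_0(t\omega)\cos(\omega x)\tanh\frac{U\omega}4\,d\omega=\frac8U\sum_{m\text{ odd}}K_0(m\nu t)\cosh(m\nu x),\\
h_0&=2t\int_0^\infty J_1(t\omega)\sin(\omega x)\tanh\frac{U\omega}4\,d\omega=\frac{16t}U\sum_{m\text{ odd}}K_1(m\nu t)\sinh(m\nu x).
\end{aligned}$$

The sums, over $m>0$ and valid for $|x|<t$, follow by writing the Bessel functions $J_{0,1}$ in terms of Hankel functions and taking residues. Both are positive for $x>0$, and by iteration so is $h$. Thus $\rho>0$, and $u_\rho>0$ for $0<Q<\pi$.

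Finally, (2.5) gives

$$\partial n/\partial Q=2Z\rho(Q)>0. \tag{2.11}$$

Hence $Q(t,n)$ is analytic and increases from 0 to $\pi$ as $n$ goes from 0 to 1.

## 3 Dependence on the hopping

### 3.1 Fixed densities

Introduce the counting function

$$y=p_0+\frac1{2\pi}\int\Theta(x-x_1)\,dy_1,\qquad\Theta(x)=2\pi\int_0^xT(x_1)\,dx_1. \tag{3.1}$$

It satisfies $y'=2\pi\rho=p_0'+x'W$, where $W=\int T\,dy_1$. At fixed densities the range of $y$ in each sea is fixed.

Let a dot denote the $t$-derivative at fixed $y$. Since $\Theta$ contains no $t$, (3.1) gives

$$0=\dot p_0+W\dot x-\int T\,\dot x_1\,dy_1 .$$

Multiply by $x'$ and use $x'W=y'-p_0'$:

$$\dot x\,y'=(p_0'\dot x-x'\dot p_0)+x'\int T\,\dot x_1y_1'\,dz_1. \tag{3.2}$$

In the charge sea the bracket equals $\dot x-t\cos k\,\dot k=\sin k$. In the spin sea it vanishes. In both it is therefore $e_0'/2t$, and comparison with (2.6) yields

$$2t\,\dot x=v. \tag{3.3}$$

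In particular, the rapidity $b_a$ and velocity $v_a$ of a Fermi point $a$ satisfy

$$\left(\frac{\partial b_a}{\partial t}\right)_n=\frac{v_a}{2t}. \tag{3.4}$$

The motion of rapidities under a slow change of coupling is known in general form [Bastianello et al., 2019]. What matters here is that its source term is the derivative of the bare energy.

### 3.2 Fixed chemical potentials

Now let the $\mu_i$ be arbitrary functions of $t$, and let $\partial_t$ act at fixed $z$. Define

$$\eta=x'\partial_t\varepsilon-\varepsilon'\partial_tx,\qquad w=\int T\varepsilon_1'\,dz_1 .$$

Differentiate the equation for $\varepsilon$ and integrate by parts. There are no boundary terms, because $\varepsilon$ vanishes at the Fermi points. The result is

$$\varepsilon'=e_0'+x'w,\qquad
\partial_t\varepsilon=\partial_te_0-\sum_iq^i\frac{d\mu_i}{dt}+w\,\partial_tx+\int T\eta_1\,dz_1 .$$

In the combination $\eta$ the terms with $w$ cancel. Moreover $\cos^2k+\sin^2k=1$ gives $x'\partial_te_0-e_0'\partial_tx=-2tp_0'$. Thus $\eta$ obeys the density equation (2.4), with solution

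$$\eta=-4\pi t\rho-x'\sum_i\xi^i\frac{d\mu_i}{dt}. \tag{3.5}$$

Relations of this kind between root densities and derivatives of dressed energies are familiar in the thermodynamic Bethe ansatz [Takahashi, 1999].

At a moving zero of $\varepsilon$ one has $\eta=-\varepsilon'\,db_a/dt$. Writing $Z_{ia}$ for the value of $\xi^i$ there, we obtain

$$v_a\frac{db_a}{dt}-2t=\frac{x_a'}{2\pi\rho_a}\sum_iZ_{ia}\frac{d\mu_i}{dt}. \tag{3.6}$$

At constant chemical potentials this is the reciprocal of (3.4):

$$\left(\frac{\partial b_a}{\partial t}\right)_\mu=\frac{2t}{v_a}. \tag{3.7}$$

## 4 Low energy properties in zero field

### 4.1 The charge parameters

From now on $\partial_t$ acts at fixed density. For a quantity $X$ with the dimension of an energy, define

$$\bar X(t,n)=\int_0^tX(\tau,n)\frac{d\tau}\tau,\qquad\text{so that}\qquad X=t\,\partial_t\bar X. \tag{4.1}$$

Equivalently, at fixed hopping, $\bar X=U\int_U^\infty X(U_1)\,dU_1/U_1^2$. The bar is thus an average over all stronger couplings. Since $e/t$ is analytic at $t=0$, the bar commutes with $\partial_n$.

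Introduce two increasing functions of the Fermi rapidity,

$$A(b)=2\pi\int_0^b\frac{db_1}{Z(b_1)^2},\qquad
G(b)=\frac2\pi\int_0^bZ(b_1)^2\,db_1=\frac1\pi\int_{-b}^b\xi\,dx. \tag{4.2}$$

The last equality follows from (2.5). By (3.4), $u_\rho=2t\,\partial_tb$. The last two relations in (2.8) then become total derivatives: $\partial_n^2e=t\,\partial_tA$ and $D=t\,\partial_tG$. As $b=0$ at $t=0$,

$$\partial_n^2\bar e=A(b),\qquad\bar D=G(b). \tag{4.3}$$

Next apply (3.6) along a line of constant $n$. Here $t\,d\mu/dt=\partial_ne_{\rm kin}$, where $e_{\rm kin}=t\,\partial_te$ is the kinetic energy per site. From (2.11),

$$\partial_nb=\frac{t\cos Q}{2Z\rho(Q)},\qquad\text{so that}\qquad\frac{x'(Q)Z}{2\pi\rho(Q)}=\frac12\,\partial_n\bar D. \tag{4.4}$$

Multiplying (3.6) by $2t$ and using (3.4), we find

$$u_\rho^2=4t^2+(\partial_ne_{\rm kin})(\partial_n\bar D). \tag{4.5}$$

This identity takes the place of Galilean invariance.

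Let $\Lambda=Z^4/\pi^2=4K_\rho^2/\pi^2$. Then (2.8) gives $u_\rho^2=\Lambda(\partial_n^2e)^2$, while (4.2) and (4.3) give $\partial_n\bar D=\Lambda\,\partial_n^3\bar e$. Equation (4.5) is linear in $\Lambda$, and solving it yields

$$\boxed{K_\rho=\frac{\pi t}{\sqrt{(\partial_n^2e)^2-(t\,\partial_t\partial_ne)\,\partial_n^3\bar e}},\qquad u_\rho=\frac2\pi K_\rho\,\partial_n^2e.} \tag{4.6}$$

The radicand equals $4t^2/\Lambda$ and is always positive. *For all $U>0$ and $0<n<1$, the ground state energy determines $K_\rho$, $u_\rho$ and $D$ separately.* No excited state or twisted boundary condition enters (4.6).

### 4.2 The spin velocity

We use a differential relation for boundary values, of the type developed for the Lieb–Liniger gas and for integrable field theories [Petković and Ristivojevic, 2018, Ristivojevic, 2022, Bajnok et al., 2022].

Let $f(x)$ have parity $p=\pm1$, and let $R_\pm$ be the dressed functions of $R(x\mp b)$. Differentiating the equation for $\hat f$ gives

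$$\partial_b\hat f=\hat f(b)(R_++pR_-),\qquad
\partial_x\hat f=\widehat{\partial_xf}-\hat f(b)(R_+-pR_-).$$

Their sum at $x=b$ is

$$\frac d{db}\hat f(b)=\widehat{\partial_xf}(b)+2p\,R_-(b)\hat f(b). \tag{4.7}$$

For $f=1$ this reads

$$dZ/db=2R_-(b)Z>0. \tag{4.8}$$

Let $C$ and $S$ be the values at $b$ of the dressed functions of $\cosh\nu x$ and $\sinh\nu x$. Put $\alpha=C/Z$ and $\beta=ZS$. In these combinations $R_-(b)$ cancels, leaving

$$\frac{d\alpha}{db}=\frac{\nu\beta}{Z^2},\qquad\frac{d\beta}{db}=\nu Z^2\alpha .$$

By (4.3), $\partial_nb=Z^2\partial_n^3\bar e/2\pi$. Therefore

$$U\,\partial_n\alpha=(\partial_n^3\bar e)\,\beta,\qquad U\,\partial_n\beta=4K_\rho^2\,(\partial_n^3\bar e)\,\alpha, \tag{4.9}$$

with $\alpha=1$ and $\beta=0$ at $n=0$.

By (2.5), the $Q$-derivatives of the upper and lower integrals in (2.9) are $2S\varepsilon'(Q)$ and $2C\rho(Q)$. Dividing by (2.11) and using (2.8), their $n$-derivatives are $2\beta\,\partial_n^2e$ and $\alpha$. Both integrals vanish at $n=0$, so

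$$\boxed{u_\sigma=\frac{\int_0^n\beta\,\partial_n^2e\;dn}{\pi\int_0^n\alpha\;dn}.} \tag{4.10}$$

All coefficients in (4.9) are known from $e$ through (4.6). *The spin velocity is fixed by the energy of the unpolarized ground state.* The same is then true of the spin susceptibility, the specific heat coefficient and the Wilson ratio.

### 4.3 Dependence on interaction and filling

By (4.8), $Z$ increases strictly with $b/U$, starting from 1. By (4.2), the mean of $Z^2$ over $[0,b]$ equals the mean of $\xi$ over $[-b,b]$. As $b/U\to\infty$, the mean of the $j$th term in the iteration of (2.7) tends to $2^{-j}$ from below. Hence $Z^2\to2$, which recovers the known range $1/2<K_\rho<1$.

Equation (3.4) and $u_\rho>0$ show that $b/U$ increases strictly with $t/U$ at fixed $n$. Furthermore, $n=\int\xi\,dk/2\pi$ and $1\le\xi\le2$ imply $\pi n/2\le Q\le\pi n$. Thus $b/U$ runs through all positive values. It follows that *at every filling $0<n<1$, $K_\rho$ decreases strictly from 1 to 1/2 as $U$ goes from 0 to $\infty$.*

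By (4.4), $K_\rho$ has exactly one maximum as a function of $n$, located at $Q=\pi/2$. Equation (4.5) then shows that $u_\rho=2t$ precisely at this maximum and at the fillings where the kinetic energy is stationary.

Equation (4.3) also shows that $K_\rho$ depends on $U$, $t$ and $n$ only through $U/\bar D$. To identify the function, let $t\to\infty$ at fixed $b$ with $Q\to0$. This is the limit of the $\delta$-function Fermi gas, whose dimensionless coupling is $\gamma=U/2tn$. In this limit $2tn\to G(b)$. Consequently, *at any filling the chain has the same $K_\rho$ as the continuum gas with $\gamma=U/\bar D$.*

### 4.4 Limiting cases

**Strong correlation.** Put $\theta=\pi n$ and $g=4t\ln2/(\pi U)$. To first order in $g$ the energy is [Shiba, 1972]

$$e=-\frac t\pi\,[2\sin\theta+g\psi(\theta)],\qquad\psi=\theta^2-\theta\sin\theta\cos\theta .$$

The bar halves the second term, and $t\,\partial_t$ doubles it. Equation (4.6) gives

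$$K_\rho^{-2}=4-g\,(4\psi''\sin\theta+\psi'''\cos\theta-4\psi'\cos\theta)=4-16g\sin\theta .$$

Thus $K_\rho=\frac12+g\sin\theta$, which is also what one iteration of (2.7) yields.

To leading order (4.9) gives $\alpha=1$ and $\beta=2\pi t\sin\theta/U$. Then (4.10) becomes

$$u_\sigma=\frac{2\pi t^2}U\left(1-\frac{\sin2\pi n}{2\pi n}\right),$$

the value found from the triplet excitations [Schulz, 1993].

**The metal–insulator transition.** As $n\to1$ from below, $u_\rho\to0$ and $\partial_ne\to(U-\Delta)/2$, where $\Delta$ is the Mott gap. Write $D\simeq(1-n)/m^*$, which defines the holon mass (see [Stafford and Millis, 1993]). At $n=1$, (4.5) gives $\partial_n\bar D=8t/\partial_t\Delta$, and therefore

$$\frac1{m^*}=-t\,\partial_t\!\left(\frac{8t}{\partial_t\Delta}\right). \tag{4.11}$$

The gap determines the carrier mass at every $U$. For $\Delta\simeq U-4t$ one finds the spinless fermion value $1/m^*=2t$. For $\Delta\propto\sqrt{tU}\,e^{-2\pi t/U}$ one finds $1/m^*\simeq8t^2/\Delta$, as for a relativistic particle with rest energy $\Delta/2$ and limiting velocity $2t$.

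## 5 Transport properties

### 5.1 Nonlinear Drude weights

Remaining in zero Zeeman field, introduce a flux $\phi$ per bond and follow the ground state at fixed Bethe quantum numbers [Shastry and Sutherland, 1990]. The nonlinear Drude weights [Watanabe and Oshikawa, 2020] are

$$D^{(m)}=\partial_\phi^{m+1}e\,\big|_{\phi=0},\qquad D^{(1)}=D .$$

They vanish for even $m$. We define them with the thermodynamic limit taken first, and do not address the exchange of this limit with the derivatives.

The flux replaces $p_0$ by $k-\phi$ in (3.1). The sea becomes $[Q_-,Q_+]$, with $y(Q_\pm)=\pm\pi n$. For small $\phi$, $\rho$ remains positive for all hoppings between 0 and $t$, and the proof of (3.3) is unchanged.

Put $b_\pm=t\sin Q_\pm$ and $b=(b_+-b_-)/2$. Since $R$ is even and depends only on a difference, $\xi(b_+)=\xi(b_-)=Z(b)$, with the same function $Z$ as before.

Vary $n$ and $\phi$ in (3.1) at fixed $y$ and $t$. One finds

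$$2\pi\rho\,\delta k=\xi\,\delta\phi-\hat F\,\delta n,\qquad F=\tfrac12[\Theta(x-b_+)+\Theta(x-b_-)]. \tag{5.1}$$

The boundary values of $\hat F$ follow from an identity of Korepin and Slavnov [1998], which is quickly derived here. Let $P=R(x-b_+)-R(x-b_-)$. Then $\partial_x\xi=-Z\hat P$, and

$$\begin{aligned}
\hat F(b_+)-\hat F(b_-)&=\Theta(2b)+\int\hat PF\,dx\\
&=\frac1Z\int\xi\,\partial_xF\,dx=\frac{2\pi(Z-1)}Z .
\end{aligned}$$

The second step is an integration by parts, and the third uses the equation for $\xi$ at $b_\pm$. The function $\hat F$ is odd about the centre of the interval. Adding the displacement $\delta y=\pm\pi\,\delta n$ of the endpoints to (5.1), we get

$$2\pi\rho(Q_\pm)\,\delta Q_\pm=Z\,\delta\phi\pm\frac\pi Z\,\delta n. \tag{5.2}$$

This also shows that the map $(Q_+,Q_-)\mapsto(n,\phi)$ is locally invertible.

By (5.1) the current is $\partial_\phi e=\langle1,e_0'\rangle/2\pi$. Applying (2.5) and (5.2), with $v_\pm=v(Q_\pm)$,

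$$\partial_\phi^2e=\frac{Z^2}{2\pi}(v_+-v_-),\qquad\partial_n\partial_\phi e=\frac12(v_++v_-).$$

Insert $v_\pm=2t\,\partial_tb_\pm$ and integrate from $t=0$:

$$\partial_\phi^2\bar e=G(b),\qquad\partial_n\partial_\phi\bar e=b_++b_-. \tag{5.3}$$

Equation (5.2) implies $\partial_nb_\pm=\pm(\pi/Z^2)\,\partial_\phi b_\pm$. Hence

$$\partial_\phi\partial_n^2\bar e=\frac{2\pi}{Z^2}\,\partial_\phi b=\partial_\phi A(b).$$

The relation $\partial_n^2\bar e=A(b)$ therefore persists at nonzero flux. Eliminating $b$ gives a closed nonlinear wave equation,

$$\boxed{\partial_\phi^2\bar e=\mathcal F(\partial_n^2\bar e),\qquad\mathcal F=G\circ A^{-1}.} \tag{5.4}$$

Let $\mathcal F_j$ be the $j$th derivative of $\mathcal F$, evaluated in the state with $\phi=0$. From (4.2) and $t\,\partial_tA=\partial_n^2e>0$,

$$\mathcal F_1=\frac{4K_\rho^2}{\pi^2},\qquad\mathcal F_{j+1}=\frac{t\,\partial_t\mathcal F_j}{\partial_n^2e}.$$

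All of these are known from (4.6). Differentiating (5.4) $2j$ times with respect to $\phi$ expresses $\bar D^{(2j+1)}$ through weights of lower order. Thus *every nonlinear Drude weight follows from the zero-flux ground state energy*. The first two are

$$D^{(3)}=t\,\partial_t\!\left[\mathcal F_1\,\partial_n^2\bar D\right],\qquad
D^{(5)}=t\,\partial_t\!\left[\mathcal F_1\,\partial_n^2\bar D^{(3)}+3\mathcal F_2\,(\partial_n^2\bar D)^2\right]. \tag{5.5}$$

As a check, take the large-$U$ energy of section 4.4. Then $\mathcal F_1=(1+4g\sin\theta)/\pi^2$ and $\mathcal F_2=2g/\pi^3t$. For $j=0,1,2$, equations (4.6) and (5.5) give

$$D^{(2j+1)}=(-1)^j\frac{2t}\pi\left[\sin\theta-2\cdot4^jg\,(\theta\sin\theta\cos\theta-\sin^2\theta)+O(g^2)\right].$$

This agrees with equation (A15) of Iwasaki and Katsura [2026], which was derived from the Bethe equations of a finite ring.

### 5.2 Magnetic field

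In a field the exponents depend on the whole matrix $Z_{ia}$, with $i=\uparrow,\downarrow$ and $a=c,s$. We use the following standard facts [Frahm and Korepin, 1990, 1991, Essler et al., 2005].

(i) For $\mu_\uparrow>\mu_\downarrow$ and $\mu_\uparrow+\mu_\downarrow<U$ there are five phases. They are the empty band, and the partially filled or half-filled band with either full or partial polarization. The endpoints $Q$ and $B$ are continuous across the phase boundaries.

(ii) In the partially filled, partially polarized phase, the root densities and velocities are positive and $Z$ is invertible.

(iii) The susceptibility matrix $\chi_{ij}=\partial n_i/\partial\mu_j$ and the Drude matrix for spin-dependent fluxes are

$$\chi_{ij}=\frac1\pi\sum_a\frac{Z_{ia}Z_{ja}}{v_a},\qquad D_{ij}=\frac1\pi\sum_av_aZ_{ia}Z_{ja}. \tag{5.6}$$

The sums run over the seas that have Fermi points.

Consider a state in the phase of (ii), and define

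$$G_{ij}=\frac1\pi\int q^i\xi^j\,x'\,dz .$$

Every factor other than $x'$ is a function of rapidity. Hence $G_{ij}$ depends on $t$ only through $b_c=t\sin Q$ and $b_s=B$. By (2.5), $\partial G_{ij}/\partial b_a=2Z_{ia}Z_{ja}/\pi$. Equations (3.4) and (3.7) now give

$$t\left(\frac{\partial G_{ij}}{\partial t}\right)_n=D_{ij},\qquad\left(\frac{\partial G_{ij}}{\partial t}\right)_\mu=4t\,\chi_{ij}. \tag{5.7}$$

The second relation holds in all five phases. Indeed, a sea without Fermi points has $b_a=0$ and drops out of both sides. For $Q=\pi$ the boundary terms in section 3.2 cancel by periodicity in $k$.

Now lower the hopping to zero at fixed chemical potentials. Along this path $G_{ij}$ is continuous. For small hopping the field saturates the magnetization, so $b_s=0$, while $b_c\le t$ tends to zero. Thus $G_{ij}\to0$. Integrating the second relation in (5.7) and inserting the result in the first, we obtain

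$$\boxed{D_{ij}=4t\left(\frac\partial{\partial t}\right)_{n_\uparrow,n_\downarrow}\int_0^t\tau\,\chi_{ij}(\tau,\mu_\uparrow,\mu_\downarrow)\,d\tau.} \tag{5.8}$$

The integral is taken at fixed chemical potentials. In the subsequent derivative these vary with $t$ so as to keep the densities fixed. Only the equation of state enters the right-hand side.

For a free band, $\chi=1/(\pi\sqrt{4t^2-\mu^2})$, and (5.8) correctly gives $D=2t\sin k_F/\pi$.

The remaining step is linear algebra, as also noted by Yin et al. [2026]. From (5.6),

$$D\chi^{-1}=Z\,\mathrm{diag}(v_a^2)\,Z^{-1},\qquad Z^T\chi^{-1}Z=\pi\,\mathrm{diag}(v_a).$$

The eigenvalues of $D\chi^{-1}$ are the squared velocities. When these differ, the eigenvectors and the second relation fix the columns of $Z$ up to signs, which do not affect the exponents. Points with $v_c=v_s$ follow by continuity. *In a magnetic field, too, the equation of state determines both velocities and all Luttinger liquid exponents.*

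## 6 Conclusion

The usual determination of the Luttinger liquid parameters of the Hubbard chain combines the ground state energy with the charge and spin spectra. We have seen that the first of these inputs already contains the low-energy part of the other two. Equations (4.6) and (4.10) give $K_\rho$, $u_\rho$ and $u_\sigma$. Equation (5.4) gives the nonlinear ballistic response, and (5.8) covers a magnetic field. All of them come from the two reciprocal laws (3.4) and (3.7) for the motion of the Fermi rapidities.

Unlike the Galilean relation, these formulas are nonlocal in the coupling: they require the energy at all smaller values of $t/U$. They also rely on integrability and on the cosine band, and we make no claim for the extended Hubbard model.

Equation (4.5) does have a local form, valid where $\partial_ne_{\rm kin}\ne0$:

$$\partial_nD=t\,\partial_t\!\left[\frac{u_\rho^2-4t^2}{\partial_ne_{\rm kin}}\right].$$

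Since $e_{\rm kin}$ is fixed by the total optical weight, this relation connects three measurable quantities. It could be tested in an optical lattice, where $t/U$ can be varied.
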